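\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\numberwithin{equation}{section}

\title{The annealed phase of arbitrary spin systems\\ on random regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a finite set of spins with an arbitrary positive symmetric $k$-body interaction on the random $d$-regular hypergraph. Its annealed phase is the set of interactions whose quenched and annealed free energies agree. Near every nondegenerate interior point of this phase, we show that the normalised partition function converges, as a holomorphic function of the interaction, to an explicit limit without zeros. This gives a zero-free region, a deterministic fully polynomial-time approximation scheme, and contiguity of the planted model. The zero-free region is sharp: zeros approach every nondegenerate boundary point of the phase.

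Beyond the range of the second moment method, such results were known for specific antiferromagnets or under convexity assumptions. Our proof assumes neither convexity nor any symmetry between the spins.
\end{abstract}

\section{Introduction}

Since Yang and Lee, phase transitions have been described as the real parameters which the complex zeros of a partition function approach. Absence of zeros also has an algorithmic meaning, because it allows the partition function to be computed by Taylor expansion \cite{Bar,PR}.

On a sparse random graph, the simplest phase is the one where the partition function has the same exponential order as its mean. This phase ends at the condensation transition, and usually extends past the point where the second moment method breaks down. One expects that it contains no other singularity, and that planting a configuration is statistically invisible throughout it \cite{KZ}. The proofs available so far depend on the form of the interaction.

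We establish both statements for all positive interactions on random regular graphs and hypergraphs. Section \ref{SS:main} contains the results, Section \ref{SS:context} discusses earlier work and Section \ref{SS:strategy} outlines the argument.

\subsection{Main result}\label{SS:main}

Fix a set $\Omega$ of $q\ge2$ spins and integers $d,k\ge2$ with $b:=(d-1)(k-1)\ge2$. Let $n\to\infty$ along the integers for which $m=dn/k$ is an integer. The random hypergraph $G$ is a uniform partition of the set of \emph{half-edges} $[n]\times[d]$ into $m$ \emph{blocks} of size $k$. For a symmetric function $\psi:\Omega^k\to\C$, put
\[
Z_G(\psi)=\sum_{\sigma\in\Omega^n}\prod_{a\in G}\psi(\sigma_a),
\]
where $\sigma_a$ lists the spins of the $k$ half-edges of $a$. Since $G$ is regular, external fields can be absorbed in $\psi$. An \emph{interaction} is a symmetric $\psi$ with values in $(0,\infty)$. Its \emph{planted law} is the law of $G$ biased by $Z_G(\psi)$.

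\medskip\noindent\textbf{Annealed phase.}
Let $\Pc$ be the set of symmetric probability measures on $\Omega^k$. Write $\bar\rho$ for the one-point marginal of $\rho\in\Pc$ and $H$ for entropy. By Stirling's formula, $\frac1n\log\E Z_G(\psi)$ converges to
\[
\Phi(\psi)=\max_{\rho\in\Pc}\Phi_\psi(\rho),\qquad
\Phi_\psi(\rho)=\frac dk\Big(H(\rho)+\sum_s\rho(s)\log\psi(s)\Big)-(d-1)H(\bar\rho).
\]
The \emph{annealed phase} is the set of interactions
\[
\Ac=\Big\{\psi:\ \tfrac1n\E\log Z_G(\psi)\to\Phi(\psi)\Big\}.
\]
We call $\psi$ \emph{nondegenerate} if $\Phi_\psi$ has a unique maximiser $\mu(\psi)$, with full support and negative definite Hessian. This only excludes phase transitions of the first moment itself. Near a nondegenerate interaction, $\Phi$ and $\mu$ extend holomorphically; see Section \ref{S:setup}.

\medskip\noindent\textbf{The limit.}
Given $\mu$ with marginal $\pi$, let $B=B(\mu)$ be the operator
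\[
B\chi(s)=\frac1{\pi(s)}\sum_{s_2,\dots,s_k}\mu(s,s_2,\dots,s_k)\chi(s_2)
\]
on the space of \emph{centred} functions, those with $\sum_s\pi(s)\chi(s)=0$. Denote its eigenvalues by $\theta_1,\dots,\theta_{q-1}$. Let $(C_\ell)_{\ell\ge1}$ be independent Poisson variables with means $\lambda_\ell=b^\ell/(2\ell)$, and set
\begin{equation}\label{E:W}
W(\mu)=\prod_{i}(1-b\theta_i)^{-1/2}\prod_{\ell\ge1}(1+\tr B^\ell)^{C_\ell}e^{-\lambda_\ell\tr B^\ell}.
\end{equation}
Almost surely, $|C_\ell-\lambda_\ell|\le\ell b^{\ell/2}$ for all large $\ell$. Hence $W$ is almost surely holomorphic on the set where $b|\theta_i|^2<1$ and $b\,\mathrm{Re}\,\theta_i<1$ for all $i$.

\begin{theorem}\label{T:main}
Let $\psi_0\in\Ac$ be nondegenerate. If $\psi_0$ is an interior point of $\Ac$, then the following hold.
\begin{enumerate}
\item[(i)] There is a neighbourhood $U$ of $\psi_0$ in the space of complex symmetric functions on which
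\[
e^{-n\Phi(\psi)}Z_G(\psi)\longrightarrow W(\mu(\psi))
\]
in law, for the topology of locally uniform convergence. With probability tending to one, $Z_G$ has no zero in $U$.
\item[(ii)] The law of $G$ and the planted law of $\psi_0$ are mutually contiguous.
\item[(iii)] There is a deterministic algorithm which, on input $G$ and $\eps\in(0,1)$, performs $(n/\eps)^{O(1)}$ arithmetic operations. With probability tending to one, $G$ is such that for every $\eps$ the output is within $\eps$ of $\log Z_G(\psi_0)$.
\end{enumerate}
If $\psi_0$ is not an interior point of $\Ac$, then no complex neighbourhood of $\psi_0$ is free of zeros with probability tending to one.
\end{theorem}

In (iii), $\psi_0$ is fixed and the algorithm may use finitely many real constants depending on it.

Our second result shows that the slightest noise moves an interaction into the interior of $\Ac$. For $\mu$ with marginal $\pi$, define
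\begin{equation}\label{E:noise}
\mu_z=z\mu+(1-z)\pi^{\otimes k},\qquad \psi^z(s)=\mu_z(s)\prod_{i=1}^k\pi(s_i)^{1/d-1}.
\end{equation}

\begin{theorem}\label{T:noise}
Suppose that $\psi\in\Ac$ and that $\Phi_\psi$ has a unique maximiser $\mu$, with full support. Then $\psi^1$ is a constant multiple of $\psi$, and for every $x\in(0,1)$, $\psi^x$ is a nondegenerate interior point of $\Ac$.
\end{theorem}

\noindent\textbf{Consequences.}
\begin{itemize}
\item The set $U$ is a neighbourhood in all the coordinates of $\psi$ at once. It therefore excludes Fisher zeros, Lee--Yang zeros, and zeros in any other analytic parameter.
\item The hypergraph $G$ is simple with probability bounded away from zero. So the absence of zeros and the algorithm also hold for the uniform simple regular graph or hypergraph.
\item Consider hypergraph colouring at positive temperature: $\psi_\beta=e^{-\beta}$ on constant $k$-tuples and $\psi_\beta=1$ elsewhere. Let $\beta_c=\sup\{\beta\ge0:\psi_\beta\in\Ac\}$ be its condensation threshold. For all $q,k,d$, conclusions (i)--(iii) hold at every $\beta\in(0,\beta_c)$. Indeed, Jensen's inequality gives
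\[
\Phi_{\psi_\beta}(\rho)\le H(\bar\rho)+\frac dk\log\Big(1-(1-e^{-\beta})\sum_s\bar\rho(s)^k\Big),
\]
with equality only when $\rho\propto\psi_\beta\bar\rho^{\otimes k}$. The unique maximiser is thus proportional to $\psi_\beta$, and the path \eqref{E:noise} is a reparametrisation of the temperature.
\end{itemize}

\begin{remark}
We do not give a formula for the boundary of $\Ac$. We do not treat hard constraints (zeros of $\psi$), nor interactions with several maximisers.
\end{remark}

\subsection{Context}\label{SS:context}

When the second moment of $Z_G$ is comparable to the square of its mean, the limit law at a real parameter and contiguity follow from the small subgraph conditioning method of Robinson and Wormald; see \cite{Jan}. On Erd\H{o}s--R\'enyi factor graphs, the condensation threshold was located in \cite{CKPZ}, and the limit law and contiguity were extended up to it in \cite{CEJKK}. The threshold for prescribed degrees is studied in \cite{CHLMPP}. These three works assume a convexity property of the interaction, which the interpolation method requires. For the Ising antiferromagnet on random regular graphs, the threshold and the limit law were obtained in \cite{CLMS,FL}.

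Zeros in this regime have been studied only recently. After their work on mean-field spin glasses \cite{BHLLR1}, Bencs, Huang, Lee, Liu and Regts \cite{BHLLR2} proved zero-freeness and gave an approximation scheme for the Ising antiferromagnet on random regular graphs, up to the Kesten--Stigum threshold. The closest work to ours is that of Chen, Wang and Zhang \cite{CWZ}. They obtained the same result independently and extended it to the hard-core model, the Potts antiferromagnet and colourings, up to replica symmetry breaking. The Potts antiferromagnet on Erd\H{o}s--R\'enyi graphs is treated in \cite{ER}.

The models of \cite{BHLLR2,CWZ,ER} are all antiferromagnetic pair interactions. Theorem \ref{T:main} allows every arity, interactions of any signature and arbitrary fields. It also lets all the parameters be complex together, and it identifies the zero-free part of the annealed phase among nondegenerate interactions. Unlike \cite{CWZ}, it does not cover hard constraints.

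\subsection{Strategy}\label{SS:strategy}

The aim is to bound the second moment of the normalised partition function, restricted to a good event, for complex parameters near the path $(\mu_z)$. The limit is then read off from the Taylor coefficients at $z=0$. This tightness argument comes from random matrix theory \cite{BCG} and was brought to the present problem in \cite{CWZ}. The good event says that two independent samples have nearly independent spins, as in \cite{CLMS,FL,BHLLR2}.

\begin{itemize}
\item \textbf{Step 1} (non-recovery). Equality of the free energies means that planting costs entropy $o(n)$, as in the planting method of \cite{AC}. We deduce that the planted spins cannot be estimated from a fraction $x<1$ of the blocks, even if a few spins are disclosed. Such side information is used in \cite{Mon,CKPZ}.
\item \textbf{Step 2} (overlap). A list-decoding argument turns non-recovery into exponential concentration of the overlap of two samples.
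\item \textbf{Step 3} (second moment, good event). Complex weights cancel, so the indicator of the good event cannot simply be dropped. We remove it by showing that the event remains exponentially likely when two configurations are planted.
\end{itemize}

The main new point is in Step 1. Testing one new block only shows that a certain multilinear form vanishes on the posterior marginals. Without a sign condition, this does not force the marginals to be trivial. We test instead two blocks meeting at a fresh vertex. This composes the interaction with its own transpose, and produces a sum of squares for every $\psi$.

Step 3 makes only the variable $z$ complex. The other directions are reached by bounding the coefficients of a series at real parameters and applying Bernstein's inequality. Coefficient bounds at real parameters are also used to reach a complex domain in \cite{Jeg}, for multiplicative chaos.

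\subsection{Organisation}
Section \ref{S:setup} normalises the model and restates the result in that form. Section \ref{S:prelim} collects estimates on configurations with a prescribed type. Section \ref{S:core} carries out the three steps. Theorems \ref{T:main} and \ref{T:noise} are deduced in Section \ref{S:final}.

\section{Setup}\label{S:setup}

We write $D$ for relative entropy and $\|\cdot\|$ for the $\ell^1$ norm. Constants $c,C>0$ never depend on $n$.

Let $\Sc$ be the affine space of complex symmetric arrays on $\Omega^k$ with total mass one. For $\mu\in\Sc$ whose marginal $\pi$ does not vanish, set
\[
w_\mu(\sigma)=\prod_{v}\pi(\sigma_v)^{1-d}\prod_{a\in G}\mu(\sigma_a),\qquad Y_G(\mu)=\sum_\sigma w_\mu(\sigma).
\]
If $\mu\in\Pc$ has full support, it is a critical point of $\Phi_\psi$ exactly when $\psi=e^{k\Phi_\psi(\mu)/d}\psi^1$, with $\psi^1$ as in \eqref{E:noise}. In that case
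\begin{equation}\label{E:gauge}
Z_G(\psi)=e^{n\Phi_\psi(\mu)}Y_G(\mu),\qquad \Phi_\psi(\rho)=\Phi_\psi(\mu)-I_\mu(\rho),
\end{equation}
where
\[
I_\mu(\rho)=\frac dkD(\rho\|\mu)-(d-1)D(\bar\rho\|\pi).
\]
Let $\psi_0$ be nondegenerate. By the implicit function theorem and compactness of $\Pc$, nearby interactions $\psi$ are nondegenerate, and $\mu(\psi)$ is the only critical point of $\Phi_\psi$ near $\mu(\psi_0)$. Moreover $\mu(\psi)$ and $\Phi(\psi)$ extend holomorphically, and the identity $Z_G(\psi)=e^{n\Phi(\psi)}Y_G(\mu(\psi))$ extends with them.

Put $\phi=\mu/\pi^{\otimes k}-1$. Integrating $\phi$ against $\pi$ in any $k-1$ of its variables gives zero. The array $\mu_z$ has marginal $\pi$, $B(\mu_z)=zB(\mu)$, and
\begin{equation}\label{E:poly}
Y_G(\mu_z)=\sum_\sigma\prod_v\pi(\sigma_v)\prod_{a\in G}\big(1+z\phi(\sigma_a)\big).
\end{equation}
This is a polynomial in $z$, and its expansion is the loop series of \cite{CC}.

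We work under the following assumption.
\begin{itemize}
\item[(H)] $\mu\in\Pc$ has full support, $I_\mu(\rho)>0$ for all $\rho\in\Pc\setminus\{\mu\}$, and $\frac1n\E\log Y_G(\mu)\to0$.
\end{itemize}
For $y\in[0,1]$, let $\P^*_y$ be the law of $G$ biased by $Y_G(\mu_y)$.

\begin{theorem}\label{T:core}
Assume \emph{(H)} and let $x\in(0,1)$.
\begin{enumerate}
\item[(a)] On some neighbourhood of $\mu_x$ in $\Sc$, $Y_G$ converges in law to $W$, locally uniformly, and almost surely $W$ does not vanish.
\item[(b)] The law of $G$ and $\P^*_x$ are mutually contiguous.
\item[(c)] There are $r>1$ and a polynomial $p$ with $p(0)=0$ and $p(1)=x$ such that, with probability tending to one, $Y_G(\mu_{p(\zeta)})\ne0$ for all $|\zeta|\le r$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Configurations with a given type}

Let $\Sigma$ be a finite set of marks. It will be a point, $\Omega$ or $\Omega^2$, and the notation of Section \ref{S:setup} applies to it. The \emph{type} of a pair $(\xi,G)$, with $\xi\in\Sigma^n$, is the law $\rho$ of the marks of a uniform block listed in uniform order. Its marginal is the empirical distribution of $\xi$.

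There are $n^{O(1)}$ types. Every symmetric probability measure is within $O(1/n)$ of a type: round its masses, then change $O(1)$ entries so that each mark occurs a multiple of $d$ times. Let $\P_\rho$ be the uniform law on pairs of type $\rho$. When $\Sigma$ is a point, this is the law of $G$.

Let $\mu$ be a symmetric probability measure with full support, and let $Y^\rho_G(\mu)$ be the total weight of the $\xi$ of type $\rho$. The weight depends only on the type. Together with Stirling's formula, this gives for any function $h$
\begin{equation}\label{E:type}
\E\sum_{\xi\text{ of type }\rho}w_\mu(\xi)h(\xi,G)=\E[Y_G^\rho(\mu)]\,\E_\rho[h],
\qquad \E Y_G^\rho(\mu)=e^{-nI_\mu(\rho)+O(\log n)},
\end{equation}
uniformly in $\rho$.

Call $f(\xi,G)$ \emph{Lipschitz} if it is invariant under relabelling of the vertices, and changes by $O(1)$ when one mark is modified or two half-edges are exchanged. An example is $\log Y_G(\mu)$.

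\begin{lemma}\label{L:conc}
If $f$ is Lipschitz, then for all types $\rho,\rho'$ and $t>0$,
\[
\P_\rho(|f-\E_\rho f|\ge tn)\le2e^{-ct^2n},\qquad |\E_\rho f-\E_{\rho'}f|\le Cn\|\rho-\rho'\|.
\]
\end{lemma}

\begin{proof}
Fix $\xi$ with empirical distribution $\bar\rho$, and $m$ rows of $k$ marked slots realising $\rho$. For each mark, choose an independent uniform bijection from the slots with that mark to the half-edges with that mark. Up to relabelling of the vertices, this samples $\P_\rho$. A transposition changes $f$ by $O(1)$, so the first bound is Azuma's inequality for random permutations.

The markings used for $\rho$ and $\rho'$ can be chosen to differ at $K=O(n\|\rho-\rho'\|)$ slots and vertices. A slot $s$ and a half-edge $h$ can be removed from a uniform bijection: compose it with the transposition which sends the image of $s$ to $h$, then delete both. The result is again uniform. After $O(K)$ removals, the two families of bijections are defined between the same sets and can be coupled to be equal. The original bijections then differ at $O(K)$ slots, which proves the second bound.
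\end{proof}

When some blocks have been revealed, a half-edge outside them is \emph{free}. The \emph{companions} of a half-edge are the other $k-1$ half-edges of its block, listed in uniform order.

\begin{lemma}\label{L:local}
Let $\mu\in\Pc$ have full support. Sample $(\sigma,G)$ from $\P_\rho$ and reveal $\sigma$. Then reveal blocks one at a time, each being either uniform among the remaining ones or the block of a half-edge chosen from the revealed information. Suppose that at least $cn$ blocks remain and that their type is within $\eta$ of $\mu$. Fix distinct free half-edges $h_1,\dots,h_j$, with $j=O(1)$. The conditional law of their companions $u^1,\dots,u^j$ is within $L^1$ distance $O(\eta+1/n)$ of the measure with density
\[
\prod_{l=1}^j\big(1+\phi(\sigma_{h_l},\sigma_{u^l})\big)
\]
with respect to the uniform law on tuples of free half-edges.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. The remaining blocks form a uniform partition of the free half-edges with a prescribed type $\rho'$. A half-edge of spin $s$ therefore has companions of spins $s'\in\Omega^{k-1}$ with probability $\rho'(s,s')/\bar\rho'(s)$. Given their spins, the companions are uniform up to an error $O(1/n)$. The resulting density is $\rho'/\bar\rho'^{\otimes k}=1+\phi+O(\eta)$. Now repeat $j$ times.
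\end{proof}

\subsection{The rate function}

\begin{lemma}\label{L:rate}
Assume \emph{(H)}. The eigenvalues of $B(\mu)$ satisfy $b\theta_i\le1$. For each $y\in[0,1)$ there is $c>0$ such that $I_{\mu_y}(\rho)\ge c\|\rho-\mu_y\|^2$ for all $\rho\in\Pc$. In particular $\E Y_G(\mu_y)=e^{O(\log n)}$.
\end{lemma}

\begin{proof}
The operator $B$ is self-adjoint in $L^2(\pi)$. Let $\chi$ be a unit eigenfunction with eigenvalue $\theta$, and put $\kappa=1+(k-1)\theta$. The variance of $\sum_i\chi(s_i)$ under $\mu$ is $k\kappa$, so $\kappa>0$. For $\rho=\mu\cdot(1+t\sum_i\chi(s_i))$ we find
\[
I_\mu(\rho)=\tfrac12t^2\big(d\kappa-(d-1)\kappa^2\big)+O(t^3).
\]
Hence $(d-1)\kappa\le d$, which is $b\theta\le1$.

Let $\alpha=k(d-1)/d<k$. Every $\rho\in\Pc$ satisfies $D(\rho\|\mu)\ge\alpha D(\bar\rho\|\pi)$ by (H), and $D(\rho\|\pi^{\otimes k})\ge kD(\bar\rho\|\pi)$ by subadditivity of entropy. Split $\rho=t\rho_1+(1-t)\rho_0$ with $\rho_0,\rho_1\in\Pc$ given by
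\[
t\rho_1=\rho\,\frac{y\mu}{\mu_y},\qquad(1-t)\rho_0=\rho\,\frac{(1-y)\pi^{\otimes k}}{\mu_y}.
\]
Then $1-t\ge c$ because $y<1$. The chain rule gives
\begin{align*}
D(\rho\|\mu_y)&\ge tD(\rho_1\|\mu)+(1-t)D(\rho_0\|\pi^{\otimes k})
\ge\alpha tD(\bar\rho_1\|\pi)+k(1-t)D(\bar\rho_0\|\pi)\\
&\ge\alpha D(\bar\rho\|\pi)+\alpha(1-t)D(\bar\rho_0\|\bar\rho)+(k-\alpha)(1-t)D(\bar\rho_0\|\pi).
\end{align*}
By Pinsker's inequality, $I_{\mu_y}(\rho)\ge c\|\bar\rho-\pi\|^2\ge c'D(\bar\rho\|\pi)$. Consequently
\begin{equation}\label{E:upgrade}
\frac dkD(\rho\|\mu_y)=I_{\mu_y}(\rho)+(d-1)D(\bar\rho\|\pi)\le CI_{\mu_y}(\rho),
\end{equation}
and we conclude with Pinsker's inequality again. The last claim follows from \eqref{E:type}.
\end{proof}

\subsection{A saddle point estimate}

Call $(\Pi,\Psi)$ \emph{balanced} if $\Pi$ is a positive probability vector on $\Sigma$, $\Psi:\Sigma^k\to\C$ is symmetric, and $\Psi\Pi^{\otimes k}$ has marginal $\Pi$.

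\begin{lemma}\label{L:saddle}
Let $(\Pi_0,\Psi_0)$ be balanced with $\Psi_0>0$. Assume that every eigenvalue $\vartheta$ of $B(\Psi_0\Pi_0^{\otimes k})$ satisfies $b\vartheta<1$. There are $c,C>0$ such that, for all balanced $(\Pi,\Psi)$ close enough to $(\Pi_0,\Psi_0)$ and all empirical distributions $\nu$ close enough to $\Pi_0$,
\[
\Big|\E\sum_{\xi\text{ with distribution }\nu}\ \prod_v\Pi(\xi_v)\prod_{a\in G}\Psi(\xi_a)\Big|\le Cn^{-(|\Sigma|-1)/2}e^{-cn\|\nu-\Pi\|^2}.
\]
\end{lemma}

\begin{proof}
Let $N=dn$ and $Q(t)=\sum_{s\in\Sigma^k}\Psi(s)t_{s_1}\cdots t_{s_k}$ for $t\in\C^\Sigma$. One can generate $G$ by ordering the half-edges uniformly and cutting the list into blocks. So for fixed $\xi$,
\[
g(\nu):=\E\prod_a\Psi(\xi_a)=\binom{N}{N\nu}^{-1}[t^{N\nu}]\,Q(t)^m.
\]

Consider the equations $t_s\partial_sQ(t)=k\nu_s$, $s\in\Sigma$. When $\nu=\Pi$ they are solved by $t=\Pi$. In the variables $\log t_s$ and $\log\nu_s$, their linearisation is multiplication by $k$ on constants and $1+(k-1)B$ on centred functions, where $B=B(\Psi\Pi^{\otimes k})$. At $(\Pi_0,\Psi_0)$ this operator is positive definite, by the variance computation in Lemma \ref{L:rate}. There is thus an analytic solution $t=t(\nu,\Pi,\Psi)$ nearby. Summing the equations shows that $Q(t)=1$.

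Apply Cauchy's formula on the torus through $t$, and put $K(\alpha)=Q((t_se^{i\alpha_s})_s)$. The modulus of $K$ is unchanged when a constant is added to $\alpha$, so we fix one coordinate of $\alpha\in[-\pi,\pi]^\Sigma$ to be zero. The linear term of $\log K$ at $0$ is $ik\,\nu\cdot\alpha$, which is purely imaginary. At $(\nu,\Pi,\Psi)=(\Pi_0,\Pi_0,\Psi_0)$, the quadratic term is negative definite, and $|K(\alpha)|<1$ for $\alpha\neq0$ because $\Psi_0>0$. By continuity, $|K(\alpha)|\le e^{-c|\alpha|^2}$ for all nearby parameters. Hence
\[
|[t^{N\nu}]Q^m|\le CN^{-(|\Sigma|-1)/2}\prod_s|t_s|^{-N\nu_s}.
\]
Stirling's formula then gives
\[
|g(\nu)|\le Ce^{N\,\mathrm{Re}\,\Gamma(\nu)},\qquad\Gamma(\nu)=\sum_s\nu_s\log(\nu_s/t_s).
\]

Since $Q(t(\nu))=1$, we have $\sum_s\nu_s\,dt_s/t_s=0$. Therefore $d\Gamma=\sum_s\log(\nu_s/t_s)\,d\nu_s$ along the simplex. Write $\nu=\Pi(1+f)$ with $f$ centred. Then $\log(t/\Pi)=(1+(k-1)B)^{-1}f+O(\|f\|^2)$, and so
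\[
\Gamma(\nu)=\tfrac12\big\langle f,(k-1)B(1+(k-1)B)^{-1}f\big\rangle_\Pi+O(\|f\|^3).
\]
Finally, the $\Pi^{\otimes n}$-probability of the distribution $\nu$ is at most $Cn^{-(|\Sigma|-1)/2}e^{-nD(\nu\|\Pi)}$, and $D(\nu\|\Pi)=\frac12\langle f,f\rangle_\Pi+O(\|f\|^3)$. The condition $d(k-1)\vartheta/(1+(k-1)\vartheta)<1$ is equivalent to $b\vartheta<1$. So the quadratic part of $d\,\mathrm{Re}\,\Gamma-D$ is negative definite at $(\Pi_0,\Psi_0)$, and hence nearby.
\end{proof}

\section{Proof of Theorem \ref{T:core}}\label{S:core}

We assume (H) throughout this section. We state three propositions, derive the theorem from them, and then prove them in turn.

Choose types $\rho_n\to\mu$ and sample $(\sigma,G)$ from $\P_{\rho_n}$. Order the blocks uniformly at random. Let $J\subset[n]$ contain each vertex independently with probability $\eps$. We denote by $\Dc_j$ the data consisting of $J$, the spins $(\sigma_v)_{v\in J}$ and the set of the first $j$ blocks.

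\begin{proposition}[Non-recovery]\label{P:recovery}
Let $x\in(0,1)$ and let $\chi$ be centred. There is $C>0$ such that, for all small $\eps>0$,
\[
\limsup_{n\to\infty}\frac1n\sum_v\E\big|\E[\chi(\sigma_v)\mid\Dc_{\lfloor xm\rfloor}]\big|\le C\eps^{1/16}.
\]
\end{proposition}

Let $\mathcal G_y$ be the Gibbs measure on $G$, proportional to $w_{\mu_y}$. The \emph{overlap} $R(\sigma,\tau)$ is the empirical distribution of $(\sigma_v,\tau_v)_{v\in[n]}$.

\begin{proposition}[Overlap]\label{P:overlap}
The eigenvalues of $B(\mu)$ satisfy $b\theta_i^2\le1$. For $y\in[0,1)$ and $\delta>0$, there is $a>0$ such that, for large $n$ and uniform $G$,
\[
\E\Big[Y_G(\mu_y)\,\mathcal G_y^{\otimes2}\big(\|R-\pi\otimes\pi\|>\delta\big)\Big]\le e^{-an}.
\]
\end{proposition}

\begin{proposition}[Second moment, good event]\label{P:second}
Let $y\in[0,1)$. There are a neighbourhood $K$ of $\mu$ in $\Pc$, a neighbourhood $V$ of $y$ in $\C$, and events $A=A_n$ with $\P(A)\to1$ and $\P^*_y(A)\to1$, such that
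\[
\limsup_{n\to\infty}\ \sup_{\mu'\in K,\,z\in V}\E\big[|Y_G(\mu'_z)|^2\one_A\big]<\infty.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:core}, assuming the three propositions]
Cover $[0,x]$ by finitely many of the sets $V$ and intersect the corresponding sets $K$ and events $A$. We obtain the bound of Proposition \ref{P:second} with $V$ a neighbourhood of $[0,x]$ and $\P(A)\to1$.

For $z\in[0,x]$ we have $bz\theta_i<1$ and $bz^2\theta_i^2<1$. Also $1+z^\ell\tr B^\ell>0$, because it is the trace of a power of a positive stochastic matrix. Only finitely many $\ell$ can make $|z^\ell\tr B^\ell|$ exceed $1/2$, even after a small perturbation of $z$ and $B$. After shrinking $V$, the function $W(\mu'_z)$ is therefore almost surely holomorphic and nonzero for $z\in V$ and $\mu'$ near $\mu$ in $\Sc$.

\smallskip\noindent\textbf{Tightness.}
By \cite[Lemma 2.2.3]{Bar}, for any neighbourhood of $[0,1]$ there is a polynomial fixing $0$ and $1$ which maps a disc centred at $0$, of radius larger than one, into that neighbourhood. So there are $r_0>1$ and a polynomial $p$ with $p(0)=0$, $p(1)=x$ and $p(\{|\zeta|\le r_0\})\subset V$. Write
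\[
Y_G(\mu'_{p(\zeta)})=\sum_jc_j(\mu')\zeta^j.
\]
Cauchy's formula gives $\|c_j(\mu')\one_A\|_{L^2}\le Cr_0^{-j}$ for $\mu'\in K$.

By \eqref{E:poly}, the coefficient of $z^j$ in $Y_G(\mu'_z)$ is
\begin{equation}\label{E:coeff}
\sum_{F\subset G,\,|F|=j}\ \E_{\sigma\sim\pi'^{\otimes n}}\prod_{a\in F}\phi'(\sigma_a),
\end{equation}
where $\pi'$ and $\phi'$ are associated with $\mu'$. Each term involves at most $kj$ vertices. Since $p(0)=0$, it follows that $c_j(\mu')\prod_s\pi'(s)^{kj}$ is a polynomial in $\mu'$ of degree at most $Cj$, with $C$ independent of $n$.

Bernstein's inequality states that a polynomial of degree $L$ bounded by one on $[-1,1]$ is bounded by $|\omega+\sqrt{\omega^2-1}|^L$ at $\omega\in\C$, with the branch of modulus at least one. It extends to several variables, one at a time, and to polynomials with values in $L^2$, by duality. Fix $r_1\in(1,r_0)$. Apply the inequality on a real cube in $K$ centred at $\mu$, so small that $\prod_s\pi'(s)$ is almost constant near it. We obtain a connected neighbourhood $K'$ of $\mu$ in $\Sc$ such that
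\[
\|c_j(\mu')\one_A\|_{L^2}\le Cr_1^{-j},\qquad\mu'\in K',\ j\ge0.
\]
By the submean inequality and Montel's theorem, the functions $(\mu',\zeta)\mapsto Y_G(\mu'_{p(\zeta)})$ are tight in the space of holomorphic functions on $K'\times\{|\zeta|<r_1\}$.

\smallskip\noindent\textbf{Identification of the limit.}
Let $C_\ell(G)$ be the number of cycles of length $2\ell$ in the incidence graph between vertices and blocks. We use two standard facts, proved by computing factorial moments (see \cite{Jan,CFMR}). The variables $C_\ell(G)$ converge jointly to the $C_\ell$. With probability tending to one, no connected subgraph of the incidence graph of bounded size has more edges than vertices.

A term of \eqref{E:coeff} vanishes if some block of $F$ has $k-1$ vertices which occur only once in $F$. Otherwise, deleting the vertices which occur once leaves an incidence graph of minimum degree two. For fixed $j$, with high probability this is a disjoint union of cycles, and a cycle with $\ell$ blocks contributes $\tr B(\mu')^\ell$. Thus, with high probability and for all $\mu'$ at once, \eqref{E:coeff} is the coefficient of $z^j$ in
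\[
\prod_\ell\big(1+z^\ell\tr B(\mu')^\ell\big)^{C_\ell(G)}.
\]
For small $z$, we have $\exp(\sum_\ell\lambda_\ell z^\ell\tr B^\ell)=\prod_i(1-bz\theta_i)^{-1/2}$. So the same product with $C_\ell$ in place of $C_\ell(G)$ equals $W(\mu'_z)$. The functions $c_j$ therefore converge jointly to the Taylor coefficients of $W(\mu'_{p(\zeta)})$. With tightness, this proves that
\[
Y_G(\mu'_{p(\zeta)})\longrightarrow W(\mu'_{p(\zeta)})
\]
in law on $K'\times\{|\zeta|<r_1\}$.

The map $\mu'\mapsto\mu'_x$ is biholomorphic, with inverse $\mu'\mapsto\mu'_{1/x}$. Taking $\zeta=1$ thus gives (a). Having no zero on a given compact set is an open condition, so taking $\mu'=\mu$ gives (c) for any $r\in(1,r_1)$.

\smallskip\noindent\textbf{Contiguity.}
Let $Y=Y_G(\mu_x)$ and let $A$ be the event of Proposition \ref{P:second} for $y=x$. Since $Y\to W(\mu_x)>0$ in law, $\liminf\E Y>0$. Moreover $\E Y=\E[Y\one_A]/\P^*_x(A)$ is bounded. For any events $E_n$ and any $\eta>0$,
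\[
\P^*_x(E_n)\le\P^*_x(A^c)+C\,\P(E_n)^{1/2},\qquad
\P(E_n)\le\P(Y\le\eta)+C\eta^{-1}\P^*_x(E_n).
\]
This proves (b).
\end{proof}

\subsection{Non-recovery}

\begin{proof}[Proof of Proposition \ref{P:recovery}]
Constants may depend on $x$ and $\chi$, but not on $\eps$.

\smallskip\noindent\textbf{Entropy of the planted hypergraph.}
Let $f=\log Y_G(\mu)$ and $\eta>0$. By (H) and Lemma \ref{L:conc}, the event $E=\{|f|\le\eta n\}$ has probability tending to one when $G$ is uniform. Hence $\E[Y_G(\mu)\one_E]\ge e^{-\eta n}/2$. By \eqref{E:type}, for large $n$ some type $\rho$ satisfies $\E[Y^\rho_G(\mu)]\P_\rho(E)\ge e^{-2\eta n}$. Since $I_\mu\ge0$, this forces $I_\mu(\rho)\le3\eta$ and $\P_\rho(E)\ge e^{-3\eta n}$.

Lemma \ref{L:conc} now gives $\E_\rho f\le C\sqrt\eta\,n$ for $\eta\le1$. By (H), $\rho$ is close to $\mu$ when $\eta$ is small. The second part of Lemma \ref{L:conc} yields $\E_{\rho_n}f\le o(n)$.

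Under $\P_{\rho_n}$, the hypergraph has density $Y^{\rho_n}_G/\E Y^{\rho_n}_G\le e^{f+o(n)}$ with respect to the uniform law. Its relative entropy is therefore $o(n)$. Let $\mathbb Q$ be the law of $(J,\sigma_J,G)$. Let $\mathbb Q_0$ be the law under which $(J,\sigma_J)$ is unchanged and $G$ is uniform and independent of it. The mutual information between $G$ and $(J,\sigma_J)$ is at most $\E|J|\log q$, so
\begin{equation}\label{E:KL}
D(\mathbb Q\|\mathbb Q_0)\le\eps n\log q+o(n).
\end{equation}

\smallskip\noindent\textbf{Stars at fresh vertices.}
Let $j=xm+O(1)$. Write $\langle\cdot\rangle$ for expectation given $\Dc_j$, and $\sigma'$ for a conditionally independent copy of $\sigma$. A vertex is \emph{isolated} if all its half-edges are free. We write $\avg_u$ for the average over $(k-1)$-tuples of half-edges which are free at time $j$.

The revealed blocks are a uniform $j$-subset of $G$, and by Lemma \ref{L:local} the expected number of vertices lying in fewer than $d$ blocks is $O(1)$. Chebyshev's inequality then shows that the following hold with high probability:
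\begin{itemize}
\item the unrevealed blocks have type $\mu+o(1)$, so that $\avg_u\phi(s,\sigma_u)=o(1)$ for all $s$;
\item there are $(1-x)^dn+o(n)$ isolated vertices, and their spins have empirical distribution $\pi+o(1)$, as do the spins of those outside $J$.
\end{itemize}

Continue the exploration for $\lfloor\sqrt\eps\,n\rfloor$ steps. At each step, pick a uniform isolated vertex $v$, if there is one, and reveal the companions $u^1,\dots,u^d$ of its half-edges. The proportions listed above change by $O(\sqrt\eps)$ in total.

Run the same exploration under $\mathbb Q$ and $\mathbb Q_0$. By \eqref{E:KL} and the chain rule, there is a step whose expected conditional relative entropy is at most $\sqrt\eps\log q+o(1)$. Let $\Dc'$ be the data available before that step. Under $\mathbb Q_0$, the companions are uniform up to an error $O(1/n)$. Under $\mathbb Q$, Lemma \ref{L:local} shows that their density given $(\Dc',v)$ is
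\[
\E\Big[\prod_{l=1}^d\big(1+\phi(\sigma_v,\sigma_{u^l})\big)\ \Big|\ \Dc'\Big],
\]
up to an error of mean $O(\sqrt\eps)+o(1)$ in $L^1$. By Pinsker's inequality, this expression is within $C\eps^{1/4}+o(1)$ of $1$ on average.

We make three changes to this estimate. First, we average over $v$ inside the absolute value, which replaces $\sigma_v$ by a $\pi$-distributed spin. Second, we let the $u^l$ range over the half-edges free at time $j$. These two changes cost $O(\sqrt\eps)+o(1)$. Third, we pass from $\Dc'$ to $\Dc_j$ by Jensen's inequality. The result is
\[
\E\avg_{u^1,\dots,u^d}\Big|\Big\langle\sum_s\pi(s)\prod_{l=1}^d\big(1+\phi(s,\sigma_{u^l})\big)\Big\rangle-1\Big|\le C\eps^{1/4}+o(1).
\]
Averaging some of the $u^l$ inside the absolute value gives the same bound with one or two factors instead of $d$. Subtracting these bounds,
\[
\E\avg_{u,u'}\Big|\Big\langle\sum_s\pi(s)\phi(s,\sigma_u)\phi(s,\sigma_{u'})\Big\rangle\Big|\le C\eps^{1/4}+o(1).
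\]
The bracket is bounded, so its square obeys the same estimate. Put $T_{st}=\avg_u\phi(s,\sigma_u)\phi(t,\sigma'_u)$. The average of that square over $u,u'$ is $\sum_{s,t}\pi(s)\pi(t)\langle T_{st}^2\rangle$. All the terms are nonnegative, whence
\begin{equation}\label{E:T}
\E\langle|T_{ss}|\rangle\le C\eps^{1/8}+o(1),\qquad s\in\Omega.
\end{equation}

\smallskip\noindent\textbf{A typical vertex.}
Let $j_0=\lfloor xm\rfloor$ and let $v$ be uniform in $[n]$. It suffices to bound $\E[\chi(\sigma_v)h]$ for functions $h=h(\Dc_{j_0},v)$ with $|h|\le1$. We may discard the event that $v$ lies in fewer than $d$ blocks. Decompose according to the set $L\subset[d]$ of half-edges of $v$ covered at time $j_0$, and let $j=j_0-|L|$.

Given $G$ and $v$, the $j_0$-subsets of blocks which realise $L$ are the $j$-subsets avoiding $v$, with the blocks of the half-edges in $L$ added. Since $\binom mj/\binom m{j_0}$ is bounded, we may therefore stop at time $j$, require $v$ to be isolated, and then reveal the companions of the half-edges in $L$. By Lemma \ref{L:local}, the contribution of $L$ is at most
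\[
C\,\E\Big[\one_{v\text{ isolated}}\avg_{(u^l)_{l\in L}}\Big|\Big\langle\chi(\sigma_v)\prod_{l\in L}\big(1+\phi(\sigma_v,\sigma_{u^l})\big)\Big\rangle\Big|\Big]+o(1).
\]
Expand the product. The isolated vertices outside $J$ are exchangeable given $\Dc_j$, and their spins have empirical distribution $\pi+o(1)$. So the term $\langle\chi(\sigma_v)\rangle$ contributes $O(\eps)+o(1)$. For the other terms, let $\emptyset\ne L'\subset L$ and $s\in\Omega$. Then
\[
\avg_{(u^l)}\Big\langle\one_{\sigma_v=s}\prod_{l\in L'}\phi(s,\sigma_{u^l})\Big\rangle^2=\big\langle\one_{\sigma_v=\sigma'_v=s}\,T_{ss}^{|L'|}\big\rangle\le C\langle|T_{ss}|\rangle.
\]
By \eqref{E:T} and the Cauchy--Schwarz inequality, they contribute $C\eps^{1/16}+o(1)$.
\end{proof}

\subsection{Overlap}

\begin{proof}[Proof of Proposition \ref{P:overlap}]
\textbf{Eigenvalues.}
This is the Kesten--Stigum argument with noisy observations; compare \cite{JM}. Suppose that $\chi$ is a unit eigenfunction whose eigenvalue satisfies $b\theta^2>1$. Choose $x<1$ such that $\beta=xb$ satisfies $\beta\theta^2>1$. For a uniform vertex $v$, let $S$ be the sum of $\chi(\sigma_w)$ over the $w\in J$ at distance $r$ from $v$ in the hypergraph of the first $\lfloor xm\rfloor$ blocks.

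By Lemma \ref{L:local}, the neighbourhood of $v$ converges in law to a regular hypertree in which each block is kept with probability $x$. Its spins form a Markov field with law $\mu$ on each block. In particular, the values of $\chi$ at two vertices at distance $i$ have covariance $\theta^i$. In the limit $n\to\infty$, we get $|\E[S\chi(\sigma_v)]|\ge\eps(\beta|\theta|)^r$. Sorting pairs of vertices by the depth $i$ of their last common ancestor,
\[
\E S^2\le C\eps\beta^r+C\eps^2\sum_{i=0}^{r}\beta^{2r-i}\theta^{2(r-i)}\le C\eps\beta^r+C\eps^2(\beta\theta)^{2r}.
\]
Choose $r$ with $\eps(\beta\theta^2)^r\ge1$. Since $S$ is a function of $(\Dc_{\lfloor xm\rfloor},v)$, the Cauchy--Schwarz inequality gives
\[
\liminf_n\E\big[\E[\chi(\sigma_v)\mid\Dc_{\lfloor xm\rfloor},v]^2\big]\ge c,
\]
with $c$ independent of $\eps$. This contradicts Proposition \ref{P:recovery}.

\smallskip\noindent\textbf{List decoding.}
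Define
\[
\Delta_{st}(\sigma,\tau)=\frac1n\sum_v\big(\one_{\sigma_v=s}-\pi(s)\big)\one_{\tau_v=t},\qquad\Delta=\max_{s,t}\Delta_{st}.
\]
We have $\sum_s\Delta_{st}=0$, so $|\Delta_{st}|\le q\Delta$. Also,
\[
R(s,t)-\pi(s)\pi(t)=\Delta_{st}(\sigma,\tau)+\pi(s)\sum_{s'}\Delta_{ts'}(\tau,\sigma).
\]
By symmetry of the two samples, it is enough to prove the stated bound for the event $\{\Delta>2\delta\}$, for every $\delta>0$.

Fix $x\in(y,1)$ and write $\Dc=\Dc_{\lfloor xm\rfloor}$. Build $G'$ by keeping $\lfloor ym\rfloor$ uniformly chosen blocks of $\Dc$ and partitioning all the other half-edges uniformly. The type of $(\sigma,G')$ tends to $\mu_y$ in probability. The law of $(\sigma,G')$ is invariant under relabelling of the vertices and, given $\sigma$, under spin-preserving permutations of the half-edges. It is therefore a mixture of the laws $\P_\rho$.

Let $\kappa=\delta^2\eps^2/32$, and draw $\lceil e^{2\kappa n}\rceil$ independent samples $\tau$ from the Gibbs measure $\mathcal G_y$ of $G'$. Estimate each $\Delta_{st}(\sigma,\tau)$ by restricting its sum to $J$ and dividing by $\eps$. The set $J$ is independent of $\sigma$ and of the samples. By Hoeffding's inequality, a given estimate errs by more than $\delta/4$ with probability at most $2e^{-4\kappa n}$. So with high probability none of them does.

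Let $\Ec$ be the event that some estimate exceeds $3\delta/4$. On $\Ec$, select the first such triple $(\tau,s,t)$. This selection uses only $\Dc$ and independent randomness, so Proposition \ref{P:recovery} gives
\[
\frac\delta2\P(\Ec)-o(1)\le\E\big[\Delta_{st}(\sigma,\tau)\one_\Ec\big]\le C\eps^{1/16}+o(1).
\]
Fix $\eps$ so small that $\limsup\P(\Ec)\le1/4$. If the set $\{\tau:\Delta(\sigma,\tau)>\delta\}$ has Gibbs measure at least $e^{-\kappa n}$, then with high probability it contains one of the samples, and $\Ec$ occurs. Hence, for large $n$, this set has Gibbs measure less than $e^{-\kappa n}$ with probability at least $1/2$.

\smallskip\noindent\textbf{Exponential bound.}
Consider the Lipschitz function
\[
f(\sigma,G)=\log\sum_\tau\mathcal G_y(\tau)\,e^{-n(2\delta-\Delta(\sigma,\tau))_+}\le0,
\]
and let $\kappa'=\min(\kappa,\delta)$. We have shown that $f(\sigma,G')\le-\kappa'n+\log2$ with probability at least $1/2$. So this inequality has probability at least $1/4$ under $\P_\rho$, for some types $\rho\to\mu_y$.

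By Lemma \ref{L:conc}, there is $\eta>0$ such that every type within $\eta$ of $\mu_y$ satisfies $\E_\rho f\le-3\kappa'n/4$, and therefore $\E_\rho e^f\le e^{-cn}$ for large $n$. By Lemma \ref{L:rate}, the other types have total expected weight at most $e^{-cn}$. Using \eqref{E:type},
\[
\E\big[Y_G(\mu_y)\,\mathcal G_y^{\otimes2}(\Delta>2\delta)\big]\le\sum_\rho\E[Y^\rho_G(\mu_y)]\,\E_\rho[e^f]\le e^{-an}.\qedhere
\]
\end{proof}

\subsection{Second moment, good event}

\begin{proof}[Proof of Proposition \ref{P:second}]
For $\mu'\in\Pc$, the quantity $|Y_G(\mu'_z)|^2=Y_G(\mu'_z)Y_G(\mu'_{\bar z})$ is a partition function with marks in $\Omega^2$. It corresponds to the balanced pair
\[
\Pi=\pi'\otimes\pi',\qquad\Psi=(1+z\phi')\otimes(1+\bar z\phi').
\]
At $(\mu',z)=(\mu,y)$, the eigenvalues of the associated operator are the $y\theta_i$ and the $y^2\theta_i\theta_j$. They are smaller than $1/b$ by Lemma \ref{L:rate} and Proposition \ref{P:overlap}. So Lemma \ref{L:saddle} applies.

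Fix a small $\delta>0$ and split
\[
|Y_G(\mu'_z)|^2=N(\mu',z)+F(\mu',z),
\]
where $N$ is the contribution of the pairs with $\|R-\pi\otimes\pi\|\le\delta$. Summing the bound of Lemma \ref{L:saddle} over the overlaps gives
\begin{equation}\label{E:near}
|\E N(\mu',z)|\le C\qquad\text{for }(\mu',z)\text{ near }(\mu,y).
\end{equation}

From now on $Y$, $N$ and $F$ denote the values at $(\mu,y)$, which are nonnegative. Let $\rho$ be a type on $\Omega^2$ with $\|\bar\rho-\pi\otimes\pi\|\le\delta$. Lemma \ref{L:saddle} and \eqref{E:type} show that $I_{\mu_y\otimes\mu_y}(\rho)\ge c\|\bar\rho-\pi\otimes\pi\|^2-O(\log n/n)$. Arguing as in \eqref{E:upgrade},
\begin{equation}\label{E:pair}
\E Y^\rho_G(\mu_y\otimes\mu_y)\le n^{O(1)}e^{-cn\|\rho-\mu_y\otimes\mu_y\|^2}.
\end{equation}

\smallskip\noindent\textbf{The good event.}
For small $\delta$ we have $F>0$, and $f=\log(F/Y^2)$ is a Lipschitz function of $G$. Proposition \ref{P:overlap} states that $\E[Ye^f]\le e^{-an}$. Define
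\[
A'=\{f\le-an/2\}\subset A=\{f\le-an/4\}.
\]
Then $\E[Y\one_{A'^c}]\le e^{-an/2}$. Since $\E Y\ge n^{-C}$, we get $\P^*_y(A')\to1$ and $\E[Y\one_{A'}]\ge n^{-C}/2$.

On $A$, for large $n$, we have $Y^2\le2N$ and $F\le2e^{-an/4}N$. By the Cauchy--Schwarz inequality,
\[
\tfrac14n^{-2C}\le\E[Y\one_{A'}]^2\le2\,\P(A')\,\E[N\one_{A'}].
\]
Both factors on the right are bounded above, the second by \eqref{E:near}. So both are at least $n^{-O(1)}$.

The lower bound on $\P(A')$ and Lemma \ref{L:conc} give $\E f\le-an/2+o(n)$. Hence $\P(A)\to1$.

The lower bound on $\E[N\one_{A'}]$ provides a type $\rho$ contributing to $N$ such that
\[
\E[Y^\rho_G(\mu_y\otimes\mu_y)]\,\P_\rho(A')\ge n^{-O(1)}.
\]
By \eqref{E:pair}, $\rho\to\mu_y\otimes\mu_y$ and $\P_\rho(A')\ge n^{-O(1)}$. Therefore $\E_\rho f\le-an/2+o(n)$. By Lemma \ref{L:conc} again, $A^c$ has exponentially small probability under every type in a fixed neighbourhood of $\mu_y\otimes\mu_y$. The remaining types in $N$ are controlled by \eqref{E:pair}. We conclude that
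\begin{equation}\label{E:double}
\E[N\one_{A^c}]\le e^{-cn}.
\end{equation}

\smallskip\noindent\textbf{Complex parameters.}
Let $\gamma>0$. Since $\mu_y$ has full support, $|w_{\mu'_z}(\sigma)|\le e^{\gamma n}w_{\mu_y}(\sigma)$ for all $\sigma$ once $(\mu',z)$ is close enough to $(\mu,y)$. Using \eqref{E:near} and \eqref{E:double},
\begin{align*}
\E\big[|Y_G(\mu'_z)|^2\one_A\big]&=\E N(\mu',z)-\E[N(\mu',z)\one_{A^c}]+\E[F(\mu',z)\one_A]\\
&\le C+e^{2\gamma n}\big(e^{-cn}+Ce^{-an/4}\big).
\end{align*}
The constants $a$ and $c$ do not depend on $\gamma$, so the right-hand side is bounded when $\gamma$ is small.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:noise}}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:noise}]
By \eqref{E:gauge}, $\psi$ is a multiple of $\psi^1$ and $\mu$ satisfies (H). We have $\Phi_{\psi^x}=-I_{\mu_x}$. So Lemma \ref{L:rate} shows that $\psi^x$ is nondegenerate, with maximiser $\mu_x$.

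Let $\psi'$ be an interaction close to $\psi^x$. By Theorem \ref{T:core}(a), $e^{-n\Phi(\psi')}Z_G(\psi')$ converges in law to a positive random variable. The variable $\frac1n\log Z_G(\psi')$ is bounded, so its mean tends to $\Phi(\psi')$. Hence $\psi'\in\Ac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Multiplying $\psi_0$ by a constant, we may assume that $\Phi(\psi_0)=0$. Let $\mu=\mu(\psi_0)$, so that $\psi_0=\psi^1$.

\smallskip\noindent\textbf{Interior points.}
For $z>1$ close to $1$, the interaction $\psi^z$ is nondegenerate and belongs to $\Ac$. Its maximiser is $\mu_z$, because $\mu_z$ is a critical point close to $\mu$. Thus $\mu_z$ satisfies (H). Apply Theorem \ref{T:core} to $\mu_z$ with $x=1/z$, noting that $(\mu_z)_x=\mu$. Parts (a) and (b), together with $Z_G(\psi)=e^{n\Phi(\psi)}Y_G(\mu(\psi))$, give (i) and (ii). Here we take $U$ relatively compact in the domain of convergence.

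For (iii) we use the method of Barvinok \cite{Bar} and Patel and Regts \cite{PR}. By Theorem \ref{T:core}(c), there are a polynomial $\tilde p=zp$ and $r>1$ such that, with high probability, $P(\zeta)=Y_G(\mu_{\tilde p(\zeta)})$ has no zero in $|\zeta|\le r$. The polynomial $P$ has degree $O(n)$, with $P(0)=1$ and $P(1)=Z_G(\psi_0)$. Factorising $P$ shows that the Taylor polynomial of order $M$ of $\log P$ approximates $\log P(1)$ within $O(nr^{-M})$. So $M=O(\log(n/\eps))$ suffices.

It remains to compute the first $M$ Taylor coefficients of $t\mapsto\log Y_G(\mu_t)$. For a set $F$ of blocks, let $Y_F(t)$ be given by \eqref{E:poly} with the product restricted to $F$. Put
\[
\kappa_j(F)=\sum_{F'\subset F}(-1)^{|F\setminus F'|}\,[t^j]\log Y_{F'}(t).
\]
By M\"obius inversion, the $j$-th coefficient is $\sum_{F\subset G}\kappa_j(F)$. If each block is given its own variable, $\kappa_j(F)$ collects the monomials of degree $j$ which involve exactly the blocks of $F$. So it vanishes when $|F|>j$. It also vanishes when $F$ is disconnected, since $\log Y$ is additive over components. There are $ne^{O(M)}$ connected sets of at most $M$ blocks, and they can be listed in time $n^{O(1)}e^{O(M)}$. Each is handled by direct summation in $e^{O(M)}$ operations. This proves (iii).

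\smallskip\noindent\textbf{Boundary points.}
Suppose that $Z_G$ has, with high probability, no zero in a ball $U$ centred at $\psi_0$. Shrink $U$ so that $\Phi$ is holomorphic and bounded there, and so that its real points are nondegenerate interactions. On the zero-free event, let $g_G=\frac1n\log Z_G-\Phi$, with the branch which is real at real points.

The real part of $g_G$ is bounded above on $U$, and $g_G(\psi_0)$ is bounded. By the Borel--Carath\'eodory inequality, the functions $g_G$ form a normal family. By Theorem \ref{T:noise}, $U\cap\Ac$ contains a nonempty open set of real interactions. At each of them $g_G\to0$ in probability, by Lemma \ref{L:conc}. Every subsequential limit of $g_G$ therefore vanishes on a real open set, and hence on all of $U$.

It follows that $\frac1n\log Z_G(\psi)\to\Phi(\psi)$ in probability, and thus in mean, for every real $\psi\in U$. So $\psi_0$ is an interior point of $\Ac$.
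\end{proof}

\end{document}
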